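\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ann}{Ann}
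\begin{document}
\begin{center}
{\Large\bf Expansive actions of polycyclic groups on\\[1mm]
totally disconnected, locally compact groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}\noindent
An action of a group $H$ by automorphisms of a totally disconnected,
locally compact group $G$ is \emph{expansive} if
$\bigcap_{h\in H}h(U)=\{1\}$ for some identity neighbourhood $U$.
We prove that a second countable group $G$ is elementary whenever a
polycyclic-by-finite group acts expansively on it. This property
characterizes the polycyclic groups among the finitely generated
soluble groups. As a consequence, every polycyclic group of
automorphisms of a non-discrete, compactly generated, topologically
simple group $G$ stabilizes arbitrarily small infinite compact
subgroups. We also show that an expansive polycyclic action always
contains a single automorphism which is expansive modulo a compact
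subgroup with open normalizer.
\end{abstract}
{\footnotesize {\em Classification}: 22D05 (primary);
20D40, 20E18, 20F16, 22D45, 37B05 (secondary)}

\section*{Introduction and statement of results}
Let a group $H$ act by automorphisms on a totally disconnected, locally
compact group $G$. The action is called \emph{expansive} if
$\bigcap_{h\in H}h(U)=\{1\}$ for some identity neighbourhood $U\sub G$.
For compact $G$ and polycyclic-by-finite $H$, such actions are a
classical subject of algebraic dynamics (\cite{KS}, \cite{Sc}). We ask
what the existence of such an action says about a non-compact
group~$G$.

For a single automorphism, this question was studied by Gl\"ockner and
Raja \cite{GR}. They decomposed $G$ into finitely many factors which
are discrete, abelian or topologically perfect, and determined the
abelian ones. Their analysis leaves room for perfect factors which are
not \emph{elementary} \cite[Remark 4.2]{GR}. Here, following Wesolek
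\cite{We}, the elementary groups form the smallest class of second
countable, totally disconnected, locally compact groups which contains
the profinite and the discrete ones, and is closed under extensions and
under countable ascending unions of open subgroups. Among connected
locally compact groups, only nilpotent ones have expansive
automorphisms, as shown by Shah \cite{Sh}. Contractive automorphisms
are understood through the work of Gl\"ockner and Willis (\cite{GW1},
\cite{GW2}), which we use throughout.

Our main result rules out non-elementary behaviour for all
polycyclic-by-finite acting groups.\\[3mm]
{\bf Theorem A.} \emph{Let $G$ be a totally disconnected, locally
compact group on which a polycyclic-by-finite group acts expansively.
Then every compact open subgroup of $G$ has a finite subnormal series
of closed subgroups, each factor of which is abelian or a Cartesian
power of a finite simple group. If $G$ is second countable, then $G$ is
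elementary.}\\[3mm]
In particular, the ``elementary-free simple expansion groups'' of
\cite[Remark 4.2]{GR} do not exist. The theorem also produces invariant
subgroups. In a simple algebraic group over a local field, a split
torus normalizes its own compact open subgroups. A trace of this
survives in every compactly generated simple group.\\[3mm]
{\bf Theorem B.} \emph{Let $G$ be a non-discrete, compactly generated,
topologically simple, totally disconnected, locally compact group, and
let $H\sub\Aut(G)$ be polycyclic-by-finite. Then every identity
neighbourhood of $G$ contains an infinite, compact, $H$-stable
subgroup.}\\[3mm]
Among finitely generated soluble groups, the hypothesis of Theorem A is
the best possible.\\[3mm]
{\bf Theorem C.} \emph{A finitely generated soluble group $H$ is
polycyclic if and only if every second countable, totally disconnected,
locally compact group on which $H$ acts expansively is
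elementary.}\\[3mm]
Theorem A rests on two structural results. An expansive action need not
contain an expansive automorphism, as the shift action of $\Z^2$ on
$(\Z/2\Z)^{\Z^2}$ shows. The first result says that this is a purely
compact phenomenon.\\[3mm]
{\bf Theorem D.} \emph{Let a polycyclic-by-finite group $H$ act
expansively on a totally disconnected, locally compact group $G$. Then
there are a subgroup $H'$ of finite index in $H$, an element
$\alpha\in H'$ and an $H'$-stable compact subgroup $N\sub G$ such that
the normalizer $N_G(N)$ is open and $\alpha$ induces an expansive
automorphism of $N_G(N)/N$.}\\[3mm]
The proof uses the theory of flat groups of automorphisms (\cite{Wi},
\cite{SW}). The subgroup $N$ is obtained by repeatedly intersecting
invariant open subgroups. Such intersections, and their normalizers,
were studied for flat groups by Reid \cite{Re}.

The second result concerns one automorphism $\alpha$. For a compact
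open subgroup $V$, put $V_+:=\bigcap_{n\geq0}\alpha^n(V)$ and
$V_-:=\bigcap_{n\geq0}\alpha^{-n}(V)$.\\[3mm]
{\bf Theorem E.} \emph{If $\alpha$ is an expansive automorphism of a
totally disconnected, locally compact group $G$, then $G$ has a compact
open subgroup $V=V_+V_-$ such that $V_+\cap V_-=\{1\}$ and both $V_+$
and $V_-$ are subnormal in $V$. The group $V$ has a series as in
Theorem}~A\emph{, and its Sylow subgroups are nilpotent.}\\[3mm]
The hard case of Theorem E occurs when $V_+$ and $V_-$ are pro-$p$
groups of finite exponent. Then no Lie algebra is available, and we
have no a priori control of the rate at which commutators tend to~$1$.
We regard the leading term of the displacement of a small element of
$V_-$ on $V/V_-$ as a function on $V_+$, and extract homomorphisms from
such functions by taking differences. An estimate for finite $p$-groups
(Proposition \ref{short}) keeps the number of steps under control.

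\section{Preliminaries and basic facts}
Topological groups are assumed Hausdorff, and quotients of profinite
groups are formed modulo closed subgroups. A subgroup of a profinite
group is \emph{subnormal} if it belongs to a finite subnormal series of
closed subgroups. A subgroup $K$ is \emph{$\alpha$-stable} if
$\alpha(K)=K$. We write $x^g:=g^{-1}xg$ and $[x,g]:=x^{-1}x^g$. The
smallest closed normal subgroup of a profinite group $X$ with pro-$p$
quotient is denoted by $O^p(X)$.

Let $I(X)$ be the augmentation ideal of the group ring $\Z[X]$. A
function $f$ from $X$ to an abelian group is \emph{polynomial of degree
$\leq d$} if its additive extension to $\Z[X]$ vanishes on
$I(X)^{d+1}$. For $d=0$, this means that $f$ is constant. For $d\geq1$,
it implies that $x\mapsto f(xy)-f(x)$ has degree $\leq d-1$, for each
$y\in X$.

\begin{numba}\label{con}
By a \emph{contraction group} we mean a totally disconnected, locally
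compact group $A$ with an automorphism $\alpha$ such that
$\alpha^n(a)\to1$ for all $a\in A$. We use the following facts.
\begin{itemize}
\item[(a)] There is a compact open subgroup $A_0$ with
$\alpha(A_0)\sub A_0$. The groups $\alpha^n(A_0)$, $n\in\Z$, form a
basis of identity neighbourhoods and cover $A$
\cite[Proposition 1.1]{GW1}.
\item[(b)] If $K$ is a compact subgroup with $\alpha(K)\sub K$, then
$K^\infty:=\bigcup_{n\geq0}\alpha^{-n}(K)$ is a closed $\alpha$-stable
subgroup in which $K$ is open \cite[Proposition 3.1]{GW1}.
\item[(c)] Composition series of closed $\alpha$-stable subgroups exist
and satisfy the Jordan--H\"older theorem. Each factor (a \emph{simple}
contraction group) is a group $\Q_p^d$, or a restricted product
$F^{(-\N)}\times F^{\N_0}$ with the shift, where $F$ is a finite simple
group \cite[Theorems A and 3.3]{GW1}.
\item[(d)] If $A$ has an open pro-$p$ subgroup, then $A$ is nilpotent
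\cite{GW2}. Moreover, $A=T_A\times D_A$ with closed $\alpha$-stable
factors, where $T_A$ has finite exponent and $D_A$ is a unipotent
$p$-adic Lie group (\cite[Theorem~B]{GW1}, \cite[Theorem 3.5]{Wa}). In
particular, $\exp\colon L(D_A)\to D_A$ is bijective.
\end{itemize}
\end{numba}

The next lemma goes back to Fitting and Wielandt (cf.\ \cite{LS}).
\begin{la}\label{wie}
Let $X=YZ$ be a product of two subnormal subgroups.
\begin{itemize}
\item[\rm(a)] If $Y$ and $Z$ are nilpotent, then so is $X$.
\item[\rm(b)] If $X$ is finite, then $O^p(X)=O^p(Y)O^p(Z)$.
\end{itemize}
\end{la}
\begin{proof}
We use induction on the sum of the subnormal defects, and may assume
that $Y,Z\neq X$. The normal closures of $Y$ and $Z$ are $X_1=YZ_1$ and
$X_2=Y_1Z$, where $Z_1:=Z\cap X_1$ and $Y_1:=Y\cap X_2$. The inductive
hypothesis applies to both. As $X=X_1X_2$, Fitting's theorem gives (a).
For (b), note that $O^p(X)=O^p(X_1)O^p(X_2)$. Since
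$O^p(Z_1)\sub O^p(X_2)$ and $O^p(Y_1)\sub O^p(Y)$, this product equals
$O^p(Y)O^p(X_2)=O^p(Y)O^p(Z)$.
\end{proof}

Call a profinite group \emph{tame} if it has a series as in Theorem A.
Finite groups are tame, and tameness passes to quotients, extensions
and open subgroups. By \ref{con}\,(c), compact open subgroups of
contraction groups are tame.

\begin{la}\label{tame}
\begin{itemize}
\item[\rm(a)] Let $R$ be a profinite group whose open normal subgroups
of index $\leq n$ have trivial intersection, for some $n$. Then $R$ is
tame and has nilpotent Sylow subgroups.
\item[\rm(b)] Let $R\neq\{1\}$ be a closed normal subgroup of a
profinite group $V$. If $R$ is tame and has nilpotent Sylow subgroups,
then $V$ has a non-trivial closed normal subgroup which is abelian or
finite.
\end{itemize}
\end{la}
\begin{proof}
(a) A Sylow subgroup embeds in a product of $p$-groups of order
$\leq n$, and so is nilpotent. Let $R'$ be the intersection of the open
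normal subgroups with simple quotient of order $\leq n$. Then $R/R'$ is
a Cartesian product of such simple groups, hence tame. The image of
$R'$ in any non-trivial quotient of $R$ of order $\leq n$ is a proper
subgroup. Thus $R'$ is tame by induction on $n$.

(b) There is a non-trivial subnormal subgroup $L$ of $R$ which is
pro-$p$, or finite, simple and non-abelian. In the first case, the
largest normal pro-$p$ subgroup of $R$ is non-trivial and nilpotent,
and we take its centre. In the second case, distinct $V$-conjugates of
$L$ commute, as one sees in finite quotients. Let $U$ be an open normal
subgroup of $V$ with $U\cap L=\{1\}$. For $u\in U$, the groups $L$ and
$L^u$ have the same non-abelian image in $V/U$, so they coincide. Hence
$L$ has finitely many conjugates, and they generate a finite group.
\end{proof}

\section{Pairs of contraction groups}
We record the local structure of an expansive automorphism in a form
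which passes to subgroups and quotients.

\begin{defn}
A \emph{pair} $(A,B)$ consists of contraction groups $(A,\alpha)$ and
$(B,\beta)$, decreasing sequences of compact open subgroups
$A_m=\alpha^m(A_0)$ and $B_n=\beta^n(B_0)$ indexed by $\Z$, and
profinite groups $V_{m,n}$ with underlying spaces $B_n\times A_m$, for
$m+n\geq0$. We require:
\begin{itemize}
\item $B_n$ and $A_m$ embed naturally as subgroups of $V_{m,n}$, and
$(b,a)=ba$;
\item $V_{m,n}$ is a subgroup of $V_{m',n'}$ if $m'\leq m$ and
$n'\leq n$;
\item $ba\mapsto\beta^{-1}(b)\alpha(a)$ is an isomorphism
$V_{m,n}\to V_{m+1,n-1}$.
\end{itemize}
\end{defn}
As $V_{m,n}=A_mB_n$, the definition is symmetric in $A$ and $B$.

\begin{numba}\label{fromG}
Let $\alpha$ be an expansive automorphism of $G$. By \cite[Lemmas 1.1
and 2.3]{GR}, there is a compact open subgroup $V=V_+V_-$ with
$V_+\cap V_-=\{1\}$, and $A:=\bigcup_m\alpha^m(V_-)$ and
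$B:=\bigcup_n\alpha^{-n}(V_+)$ are contraction groups for $\alpha$ and
$\beta:=\alpha^{-1}$, once $A_0:=V_-$ and $B_0:=V_+$ are declared open.
They form a pair, with $V_{m,n}=\bigcap_{k=-n}^m\alpha^k(V)$. Indeed,
for $n=0$ this group contains $V_+$ and meets $V_-$ in $\alpha^m(V_-)$.
The general case follows by applying powers of $\alpha$.
\end{numba}

Let $(A,B)$ be a pair. For $a\in A_m$ and $x\in B_n$ with $m+n\geq0$,
write
\[
ax=(a\tr x)(a\tl x)\quad\mbox{with $a\tr x\in B_n$ and
$a\tl x\in A_m$.}
\]
Then $\tr$ is an action of $A_m$ on the set $B_n$, and does not depend
on the choice of $m$ and $n$. Put $\ve(a,x):=x^{-1}(a\tr x)$ and
$\delta(a,x):=(a\tl x)a^{-1}$. Then $a^x=\ve(a,x)(a\tl x)$, and
\begin{equation}\label{coc}
a\tr(xy)=(a\tr x)\,y\,\ve(a\tl x,y),\qquad
\ve(a,xy)=\ve(a,x)^y\,\ve(a\tl x,y).
\end{equation}
The sets of values of $\ve$ satisfy
$\ve(A_m,B_n)=\beta^n(\ve(A_{m+n},B_0))$. For $n\geq0$, let
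\[
\varphi(n):=\sup\{k\geq0\colon\ve(A_n,B_0)\sub B_k\}.
\]
This function is non-decreasing. It tends to $\infty$, because $\ve$ is
continuous, $\ve(1,x)=1$ and $B_0$ is compact. We have
\begin{equation}\label{gain}
\ve(A_m,B_n)\sub B_{n+\varphi(m+n)}.
\end{equation}
Applying (\ref{gain}) and its mirror image to
$x^{-1}axa^{-1}=\ve(a,x)\delta(a,x)$, we find for each $k\geq0$ an $r$
such that
\begin{equation}\label{both}
\ve(A_m,B_n)\sub B_{n+k}\quad\mbox{and}\quad
\delta(A_m,B_n)\sub A_{m+k}\qquad\mbox{if $m+n\geq r$.}
\end{equation}

\begin{numba}\label{ops}
(a) Let $\tilde A_0\sub A$ and $\tilde B_0\sub B$ be any subgroups as
in \ref{con}\,(a). By (\ref{both}), we obtain a pair with the same
operations if we replace $A_0$ and $B_0$ by $\alpha^r(\tilde A_0)$ and
$\tilde B_0$, for large $r$. We call this \emph{shrinking} the pair.
For a given $k$, it allows us to take $r=0$ in (\ref{both}).

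(b) Let $A'\sub A$ and $B'\sub B$ be closed stable subgroups such that
$(B'\cap B_0)(A'\cap A_0)$ is a normal subgroup of $V_{0,0}$. We call
$(A',B')$ a \emph{normal subpair}. Intersecting with $V_{m+n,0}$ and
shifting, we see that $(B'\cap B_n)(A'\cap A_m)$ is normal in $V_{m,n}$
for all $m+n\geq0$. Thus $(A',B')$ and $(A/A',B/B')$ are pairs.

(c) Suppose that (\ref{both}) holds with $k=1$ and $r=0$. Then the
normal closure of $A_m$ in $V_{m,n}$ lies in $V_{m,n+1}$. So the
iterated closed normal closures of $A_m$ decrease to $A_m$. Hence, if
$W\sub V_{m,n}$ is a closed subgroup, then $W\cap A_m$ has subnormal
image in each finite quotient of $W$. The same holds for $W\cap B_n$.
\end{numba}

Call a pair \emph{imperfect} if there are a closed $\beta$-stable
normal subgroup $B'\neq B$ of $B$ and an $r$ such that
$\ve(A_r,B_0)\sub B'$. This property is not affected by shrinking. It
holds for $(A,B)$ if it holds for a quotient pair.

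\begin{prop}\label{key}
Every pair $(A,B)$ with $B\neq\{1\}$ is imperfect.
\end{prop}
The proof occupies the next three sections.

\section{Short series in products of nilpotent groups}
Fix a prime $p$, a power $e>1$ of $p$ and an integer $c\geq1$. A group
has \emph{type $(c,e)$} if it is nilpotent of class $\leq c$ and its
exponent divides $e$.

\begin{prop}\label{short}
There is a constant $C$, depending only on $c$ and $e$, with the
following property. Let $X=BA$ be a finite $p$-group, where $A$ and $B$
are subgroups of type $(c,e)$, and let $Y\supseteq A$ be a subgroup of
index $p^m$. Then there are subgroups
$X=P_0\supseteq P_1\supseteq\cdots\supseteq P_\nu$ such that
\[
[P_i,P_i]\sub P_{i+1},\qquad A\sub P_\nu\sub Y,\qquad
\nu\leq C(\log(m+2))^{c+1}.
\]
\end{prop}
\begin{proof}
\emph{Step 1: Reduction to $Y=A$.} We bound the order of the
permutation group induced by $B$ on $X/Y$; for bounds of this kind,
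cf.\ \cite{CS}. Orbit lengths are powers of $p$, so there are
$x_1,\ldots,x_m\in B$ which generate a transitive subgroup. Let
$u\in B$ satisfy $u^w\in Y$ for all products $w$ of at most $c$ of the
$x_i$. Then $u$ and all commutators $[u,x_{i_1},\ldots,x_{i_j}]$ lie in
$Y$. They generate a subgroup of $Y$ which is normalized by all $x_i$,
and which therefore acts trivially on $X/Y$. There are at most
$(m+1)^c$ products $w$. Hence the core $Y_0$ of $Y$ in $X$ satisfies
\[
[X:AY_0]\leq[B:B\cap Y_0]\leq p^n,\quad\mbox{where $n:=(m+1)^{c+1}$.}
\]
Passing to $X/Y_0$, we may assume that $Y=A$ has index $\leq p^n$.

\emph{Step 2: The derived series $X^{(i)}$ enters $A$ after
$O(\log(n+1))$ steps.} Groups of order dividing $p^{n(n+1)}$ have
derived length at most $l:=1+\lceil\log_2(n(n+1))\rceil$. We show by
induction on the class $j\leq c$ of $A$ that $X^{((j+1)(c+l))}\sub A$.
This is clear for $j=0$. For $j>0$, we may assume that $X$ acts
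faithfully on $X/A$. Let $K$ be the normal closure of the centre
$Z(A)$, and $\Omega$ the $K$-orbit of the base point. There are
$s\leq n$ conjugates $Z(A)^{g_1},\ldots,Z(A)^{g_s}$ which generate a
subgroup transitive on $\Omega$. The group
$A\cap A^{g_1}\cap\cdots\cap A^{g_s}$ centralizes this subgroup and
fixes the base point, so it fixes $\Omega$ pointwise. Its index in $X$
is at most $p^{n(n+1)}$. Hence $K^{(l)}$ acts trivially on $\Omega$.
Being normal in $X$, it is trivial. The inductive hypothesis for $X/K$
gives $X^{(j(c+l))}\sub AK$. As $(AK)^{(c)}\sub K$, the claim follows.

\emph{Step 3: The group $W:=X^{(i)}/(X^{(i)}\cap X^{(i+1)}A)$ has
exponent dividing $e^{3c}$.} Write the abelian group $W$ additively,
and identify it with the coset space $X^{(i)}A/X^{(i+1)}A$. Then
$B\cap X^{(i)}A$ induces a transitive group $\bar B$ of affine maps of
$W$. Let $\rho(b)$ be the linear part of $b\in\bar B$. For
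$z\in Z(\bar B)$, the set
\[
\Delta:=\{z(w)-w\colon w\in W\}
\]
is a coset of $U:=(\rho(z)-1)W$. As $z$ acts on $W/U$ by a translation,
we have $e\Delta\sub U$. As $z(b(w))-b(w)=\rho(b)(z(w)-w)$, the set
$\Delta$ is a single $\rho(\bar B)$-orbit. So, for $v\in\Delta$, there
is $b$ with $\rho(b)v=(1+e^2)v$. Now $\rho(b)^e=1$ gives
$((1+e^2)^e-1)v=0$, that is, $e^3v=0$. Thus $Z(\bar B)$ acts trivially
on $W/\{w\colon e^3w=0\}$. The claim follows by induction on the class
of $\bar B$.

\emph{Step 4: Refining the series $X^{(i)}A$.} Let $U$ be an
$\mathbb{F}_p[A]$-module of dimension $\leq n$. For $z\in Z(A)$ we have
$(z-1)^e=0$ on $U$. So $(z-1)U$ is a submodule of dimension at most
$(1-1/e)\dim U$. Hence $I(Z(A))^sU=0$ for
$s:=\lceil e\log(n+1)\rceil$. By induction on the class,
$I(A)^{s^c}U=0$.

Apply this to the factors $p^jW/p^{j+1}W$, whose number is bounded by
Step~3. We obtain a series of $A$-invariant subgroups of $W$, of length
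$O(s^c)$, on whose factors $A$ acts trivially. Let $N_j\sub X^{(i)}$ be
the preimages of its terms. Then $N_{j+1}A$ is normal in $N_jA$, with
abelian quotient. These groups connect $X^{(i)}A$ with $X^{(i+1)}A$.
Together with Step~2, this proves the proposition.
\end{proof}

\section{Pairs of $p$-groups of finite exponent}\label{sectors}
In this section, we prove Proposition \ref{key} when $A$ and $B$ have
type $(c,e)$. The $V_{m,n}$ are then pro-$p$ groups. \emph{We assume
that $B\neq\{1\}$ and that $(A,B)$ is not imperfect}, and derive a
contradiction.

The assumption implies that $\varphi$ takes only finite values. For
$r\geq0$, let $Q_r$ be the closed subgroup of $B_0$ generated by
$[B_0,B_0]$ and the sets $\ve(A_{r-k},B_k)$ with $k\geq0$. Then
$\beta(Q_r)\sub Q_r$, and $Q_r^\infty$ contains $[B,B]$ and
$\ve(A_r,B_0)$. So $Q_r^\infty=B$, and \ref{con}\,(b) shows that
\begin{equation}\label{open}
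\mbox{$Q_r$ is open in $B$, for every $r\geq0$.}
\end{equation}

Below, $M$ denotes any abelian group with $eM=0$. The functions
$B_k\to M$ form a right $A_{-k}$-module via $(fa)(x):=f(a\tr x)$. For
$r\geq0$, we call a function $f\colon B_n\to M$ \emph{$r$-nilpotent} if
$f|_{B_k}$ is annihilated by $I(A_{r-k})^c$ for every $k\geq n$. This
property is preserved by composition with powers of $\beta$.

\begin{la}\label{homs}
Let $X$ be a nilpotent pro-$p$ group of finite exponent, and $\beta$ a
continuous endomorphism such that the groups $X_s:=\beta^s(X)$ form a
basis of identity neighbourhoods. Let $\cN$ be a group of locally
constant functions $X\to\Z/e\Z$ which contains the constants and is
invariant under left translations and under
$\sigma\colon f\mapsto f\circ\beta$. If $\cN$ contains only finitely
many homomorphisms, then $\cN$ is finite.
\end{la}
\begin{proof}
We use induction on the class of $X$. Let $Z$ be the closure of the
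last non-trivial term of the lower central series. The group $\cN^Z$ of
$Z$-invariant functions in $\cN$ is finite, by the inductive hypothesis
for $X/Z$. Choose $s$ such that all members of $\cN^Z$, and all
homomorphisms in $\cN$, are constant on $X_s$. Let
\[
\cN':=\{f\in\cN\colon f(z\,\cdot)-f\in\cN^Z\mbox{ for all }z\in Z\}.
\]
If $f\in\cN'$ and $g:=\sigma^sf$, then $g(z\,\cdot)-g$ is constant for
each $z\in Z$. Hence $g(b\,\cdot)-g\in\cN^Z$ for all $b\in X$. Thus
$g(by)-g(y)=g(b)-g(1)$ for $y\in X_s$, and $\sigma^sg-g(1)$ is a
homomorphism. It follows that $f$ is constant on $X_{3s}$. Since $\cN'$
is translation invariant, it is finite.

Choose a finite subgroup $F\sub Z$ with the same image as $Z$ in
$\Aut(\cN')$. Then $\cN^F=\cN^Z$. Otherwise the pro-$p$ group $Z$ would
fix a non-zero element of the discrete $p$-group $\cN^F/\cN^Z$,
although $\cN^F\cap\cN'=\cN^Z$. So $\cN^F$ is finite. Inductively, the
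subgroup of $\cN$ annihilated by $I(F)^j$ is finite for each $j$. For
large $j$, this subgroup is $\cN$.
\end{proof}

\begin{la}\label{base}
For each $r\geq0$ there is $s(r)\in\N$ with the following property. If
$f\colon B_0\to M$ is locally constant and all of its left translates
are $r$-nilpotent, then $f$ is constant on $B_{s(r)}$.
\end{la}
\begin{proof}
Composing with characters, we may take $M=\Z/e\Z$. Let $\cN_j$ be the
group of locally constant functions $f\colon B_0\to M$ such that
$f(b\,\cdot)|_{B_k}$ is annihilated by $I(A_{r-k})^j$ for all
$b\in B_0$ and $k\geq0$. It is invariant under left translations and
under $\sigma$. We show by induction that $\cN_j$ is finite; the case
$j=c$ is the assertion. We have $\cN_0=0$.

Let $j\geq1$, and let all members of $\cN_{j-1}$ be constant on $B_s$.
For a homomorphism $\lambda\in\cN_j$ and $a\in A_r$, put
$\lambda_a:=\lambda(a-1)=\lambda\circ\ve(a,\cdot)$. By (\ref{coc}),
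\[
\lambda_a(b\,\cdot)=\lambda_a(b)+\lambda_{a\tl b}.
\]
So $\lambda_a\in\cN_{j-1}$; for $j=1$, this holds because
$\lambda_a=0$. Hence $\lambda$ vanishes on $\ve(A_r,B_s)$. Applying
this to all $\sigma^k\lambda$, we see that $\lambda$ vanishes on
$\beta^s(Q_{r+s})$. This subgroup is open by (\ref{open}). Thus $\cN_j$
contains only finitely many homomorphisms, and Lemma \ref{homs}
applies.
\end{proof}

\begin{numba}\label{chains}
A \emph{chain of length $\nu$} is a sequence of open subgroups
$B_0=E_0\supseteq\cdots\supseteq E_\nu$ such that
\[
[E_i,E_i]\sub E_{i+1}\quad\mbox{and}\quad\ve(A_0,E_i)\sub E_{i+1}
\quad\mbox{for $i<\nu$.}
\]
Equivalently, the sets $P_i:=E_iA_0$ are open subgroups of $V_{0,0}$
with $[P_i,P_i]\sub P_{i+1}$. For $m\geq0$, let $\ell(m)$ be the least
length of a chain which ends inside $B_m$. Proposition \ref{short},
applied to $V_{0,0}$ modulo the core of $V_{0,m}$, gives
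\begin{equation}\label{log}
\ell(m)=O((\log(m+2))^{c+1}).
\end{equation}
If a chain ends in $E\sub B_n$, then $L:=E\cap B_{n+\varphi(n)}$
contains $\ve(A_0,E)$. We can continue the chain by the groups
$\gamma_j(E)L$, where $\gamma_j(E)$ is the lower central series. Hence
\begin{equation}\label{jump}
\ell(n+\varphi(n))\leq\ell(n)+c.
\end{equation}
Finally, given a chain $(E_i)$ of length $\nu$ and $k\geq0$, there is a
chain of length $\ell(k)+\nu$ which ends inside $\beta^k(E_\nu)$. Take
a chain ending in some $F\sub B_k$ and continue it by the groups
$F\cap\beta^k(E_i)$.
\end{numba}

The next lemma extends Lemma \ref{base} to families which are
translation invariant only modulo polynomials.

\begin{la}\label{diff}
For all $r,d\geq0$ there is $C(r,d)\in\N$ with the following property.
Let $t\geq0$ and $\nu\geq\max\{1,\ell(t)\}$, and let $E$ be the last
term of a chain of length $\leq\nu$. Let $\cA$ be a set of
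$r$-nilpotent functions $B_{-t}\to M$ such that, for all $f\in\cA$,
\begin{itemize}
\item[\rm(i)] $f$ vanishes on $B_0$;
\item[\rm(ii)] $f(xy)=f(x)$ for $x\in B_{-t}$ and $y\in E$;
\item[\rm(iii)] for each $b\in B_{-t}$ there is $f'\in\cA$ such that
$f(b\,\cdot)-f'$ is polynomial of degree $\leq d$.
\end{itemize}
Then each $f\in\cA$ vanishes on $B_{-t+C(r,d)\nu^d}$.
\end{la}
\begin{proof}
For $d=0$, apply Lemma \ref{base} to $f\circ\beta^{-t}$. Let $d\geq1$,
and assume the assertion for $d-1$ and all $r$.

Let $k\leq t$ be maximal such that $\cA$ vanishes on $B_{-k}$. We may
assume that $k<t$. Replace each $f$ by $f\circ\beta^{-k}$, and replace
$t$ by $t-k$ and $\nu$ by $2\nu$. The hypotheses persist, by the last
observation in \ref{chains}. It now suffices to show that
$t=O(\nu^d)$, with a constant depending only on $r$ and $d$, given that
$\cA$ does not vanish on $B_{-1}$. Suppose instead that $t/\nu^d$ is
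large.

\emph{Step 1.} Let $(E_i)$ be the chain. Suppose that all $f\in\cA$ are
right $E_{j+1}$-invariant on $B_{-t'}$, where $0\leq t'\leq t$. Fix
$y\in E_j$ and consider the functions
\[
g_f(x):=f(xy)-f(x)\qquad(x\in B_{-t'},\ f\in\cA).
\]
They satisfy (i). They satisfy (ii) for $E_{j+1}$, since $y$ normalizes
this group, and (iii) with $d-1$ in place of $d$. Let
$-t'\leq k\leq0$, $x\in B_k$ and $a\in A_{r-k}$. Then
$\ve(a\tl x,y)\in E_{j+1}$. So (\ref{coc}) gives
\begin{equation}\label{equi}
(g_f\theta)(x)=(f\theta)(xy)-(f\theta)(x)
\end{equation}
for all $\theta\in I(A_{r-k})$. Hence the $g_f$ are $r$-nilpotent. By
induction, all $f\in\cA$ are right $E_j$-invariant on
$B_{-t'+C(r,d-1)\nu^{d-1}}$. Going up the chain, we find that they are
right $B_0$-invariant on $B_{-t_1}$, where $t_1:=t-C(r,d-1)\nu^d$.

\emph{Step 2.} Put $R:=s(r)+1$. Choose $u\geq0$ such that
$B_u^y\sub B_0$ for all $y\in B_{-R}$. Choose $r'\geq r+R+u$ with
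$\varphi(r'-u-R)\geq R$, so that $\ve(A_{r'-u},B_{-R})\sub B_0$. These
numbers depend only on $r$. We may assume that
\[
t_1\geq u+R+C(r',d-1)\nu^{d-1}.
\]
Fix $y\in B_{-R}$, and now put
\[
g_f(x):=f(xy)-f(x)-f(y)\qquad(x\in B_{u-t_1}).
\]
These functions are right $B_u$-invariant, vanish on $B_u$, and satisfy
(iii) with $d-1$. For $u-t_1\leq k\leq u$, formula (\ref{equi}) holds
for $x\in B_k$ and $\theta\in I(A_{r'-k})$, by the choice of $r'$.
Moreover, $A_{r'-k}\sub A_{r-\min\{k,-R\}}$. So the $g_f$ are
$r'$-nilpotent. The inductive hypothesis applies to the functions
$g_f\circ\beta^u$ on $B_{-t_1}$, with the chain of length $0$. It shows
that the $g_f$ vanish on $B_{-R}$.

Thus each $f\in\cA$ restricts to a locally constant homomorphism on
$B_{-R}$. By Lemma \ref{base}, it vanishes on $B_{-R+s(r)}=B_{-1}$, a
contradiction.
\end{proof}

\begin{la}\label{growth}
There is a constant $C$ such that
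$t\leq C\,(1+\ell(t)+\ell(\varphi(n)))^c$ whenever $1\leq t\leq n$ and
$\varphi(n-t)\geq t$.
\end{la}
\begin{proof}
Put $m:=\varphi(n)$ and $\nu:=1+\ell(t)+\ell(m)$. Take a chain $(E_i)$
of length $\ell(m)$ ending inside $B_m$, and let $P_i=E_iA_0$. The core
of $V_{0,m}$ in $V_{0,0}$ contains $A_n$. Multiplying each $P_i$ by
this core, we may assume that $\ve(A_n,B_0)\sub E_{\ell(m)}\sub B_m$.
On the other hand, $\ve(A_n,B_{-1})=\beta^{-1}(\ve(A_{n-1},B_0))$ is
not contained in $B_m$. By (\ref{gain}), we have
$\ve(A_n,B_{-t})\sub B_0$.

For $1\leq k\leq t$, let $i(k)$ be the largest $i$ with
$\ve(A_n,B_{-k})\sub E_i$. Then $0\leq i(k)<\ell(m)$. So there are
$1\leq k_0\leq k_1\leq t$ such that
\[
i(k_0)=i(k_1)=:i\quad\mbox{and}\quad k_1-k_0+1\geq t/\nu.
\]
Let $\chi\colon P_i\to M:=P_i/P_{i+1}\cong E_i/E_{i+1}$ be the quotient
map. For $z\in A_n$, define
\[
f_z\colon B_{-k_1}\to M,\qquad f_z(x):=\chi(z^x)=\chi(\ve(z,x)).
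\]
These functions vanish on $B_0$, but not all of them vanish on
$B_{-k_0}$. They are right $E_i$-invariant, since $M$ is abelian.

\emph{They are $0$-nilpotent.} Let $0\leq k\leq k_1$, and let $K$ be
the core of the subgroup $E_iA_k$ in $V_{k,-k}=B_{-k}A_k$. Then
$A_n\sub K$. For $g\in K$, the formula $f_g(x):=\chi(g^x)$ defines a
function on $B_{-k}$, and $g\mapsto f_g$ is a homomorphism. For
$a\in A_k$, we have $a\tr x=ax(a\tl x)^{-1}$ with $a\tl x\in P_i$.
Hence $f_ga=f_{g^a}$ and $f_g(a-1)=f_{[g,a]}$. Since $A$ has class
$\leq c$, the ideal $I(A_k)^c$ annihilates $f_z|_{B_{-k}}$.

\emph{They satisfy} (iii) \emph{with $d=c-1$.} By (\ref{coc}), the
subgroup $L\sub E_i$ generated by $\ve(A_n,B_{-k_1})$ is normal in
$B_{-k_1}$, and
\[
f_z(bx)=f_{z\tl b}(x)+\chi(\ve(z,b)^x).
\]
The last term is polynomial in $x$ of degree $\leq c-1$, because
$I(B_{-k_1})^c$ annihilates $L/[L,L]$.

Lemma \ref{diff} now gives $k_1-k_0<C(0,c-1)\nu^{c-1}$. Thus
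$t\leq C(0,c-1)\nu^c$.
\end{proof}

\noindent{\bf The contradiction.}
Put $\psi(n):=\min\{n,\varphi(n)\}$, so that $\psi(n)\to\infty$. By
(\ref{jump}), we have $\ell(\varphi(n))\leq\ell(\psi(n))+c$. Let
$t_n:=\lfloor\psi(n)/3\rfloor$. By (\ref{log}), there is $n_0$ such
that, for all $n>n_0$, we have $t_n\geq1$ and the inequality of Lemma
\ref{growth} fails for $t=t_n$. Therefore
\[
\psi(n-t_n)\leq\varphi(n-t_n)<t_n\qquad\mbox{for $n>n_0$.}
\]
It follows by induction that $n\leq n_0+\psi(n)/2$ for all $n\geq0$.
Indeed, for $n>n_0$,
\[
n=(n-t_n)+t_n\leq n_0+\tfrac12t_n+t_n\leq n_0+\tfrac12\psi(n).
\]
As $\psi(n)\leq n$, this is impossible for $n>2n_0$.\Punkt

\section{Proof of Theorem E}
We first extend Proposition \ref{key} to locally pro-$p$ groups, and
then to all pairs.

\begin{la}\label{padic}
Let $(A,B)$ be a pair of locally pro-$p$ groups. After shrinking,
$(T_A,T_B)$ is a normal subpair, and the corresponding quotient of
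$V_{0,0}$ is a $p$-adic Lie group.
\end{la}
\begin{proof}
Let $e\geq4$ be a power of $p$ which annihilates $T_A$ and $T_B$. We
may assume that $A_0=T_0\times\exp(\Lambda)$, where $T_0\sub T_A$ and
$\Lambda\sub L(D_A)$ is a lattice. After multiplying $\Lambda$ by a
power of $p$, the group $\exp(\Lambda)$ is uniform and its commutators
lie in $\exp(e^2\Lambda)$. For $j\geq0$, consider the normal subgroup
\[
A_m^j:=\alpha^m(T_0\times\exp(e^j\Lambda))
\]
of $A_m$. An element $a\in A_m$ lies in $A_m^j$ if and only if
$a^e\in A_m^{j+1}$. Each element of $A_m^{j+1}$ has the form $ta^e$
with $t,a\in A_m^j$ and $t^e=1$. Choose $B_0$ and define $B_n^j$ in the
same way. There is $k$ such that $A_{m+k}^j\sub A_m^{j+2}$ and
$B_{n+k}^j\sub B_n^{j+2}$ for all $m,n,j$. Shrink the pair so that
(\ref{both}) holds for this $k$ and $r=0$.

We claim that, for all $j\geq0$ and $m+n\geq0$,
\begin{equation}\label{Sj}
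(A_m^j)^x\sub B_n^{j+2}A_m^j\ \ (x\in B_n),\qquad
(B_n^j)^y\sub A_m^{j+2}B_n^j\ \ (y\in A_m).
\end{equation}
For $j=0$, this follows from (\ref{both}). Assume it for $j$. Let
$a\in A_m^j$ and $b\in B_n^{j+2}\cap B_{n+k}$. The first inclusion,
with $n+k$ in place of $n$, gives
$\ve(a,b)\in B_{n+k}^{j+2}\sub B_n^{j+4}$. The second, applied to
$ab^{-1}a^{-1}=\delta(a,b)^{-1}(a\tr b)^{-1}$, gives
$\delta(a,b)\in A_m^{j+2}$. Hence $R:=(B_n^{j+2}\cap B_{n+k})A_m^j$ is
a group, and
\[
R\to B_n/B_n^{j+4}\times A_m/A_m^{j+2},\qquad
ba\mapsto(bB_n^{j+4},aA_m^{j+2})
\]
is a homomorphism. So the subgroup $R\cap B_n^{j+3}A_m^{j+1}$ contains
all $e$-th powers in $R$, and all elements of $R$ of order dividing
$e$. Since $(A_m^j)^x\sub R$ for $x\in B_n$, it contains
$(A_m^{j+1})^x$. This is the first inclusion for $j+1$. The second
follows by symmetry.

By (\ref{Sj}), each $B_0^jA_0^j$ is a normal subgroup of $V_{0,0}$. So
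is their intersection $T=(T_B\cap B_0)(T_A\cap A_0)$. The pro-$p$ group
$V_{0,0}/T$ is finitely generated. Its commutators lie in
$B_0^2A_0^2/T$, which consists of products of $e^2$-th powers. It is
therefore powerful, and hence a $p$-adic Lie group \cite{DDMS}.
\end{proof}

\begin{la}\label{prop}
Proposition~\emph{\ref{key}} holds if $A$ and $B$ are locally pro-$p$.
\end{la}
\begin{proof}
Shrink the pair as in Lemma \ref{padic}.

\emph{Case $D_B\neq\{1\}$.} Passing to the quotient pair, we may assume
that $V_{0,0}$ is a $p$-adic Lie group. Its Lie algebra
$L(B)\oplus L(A)$ has the automorphism $L(\beta)^{-1}\oplus L(\alpha)$,
none of whose eigenvalues is a root of unity. So the Lie algebra is
nilpotent \cite[Theorem 2]{Ja}. The ideal $J$ generated by the proper
subalgebra $L(A)$ is therefore proper. Hence $B':=\exp(J\cap L(B))$ is
a proper, closed, $\beta$-stable normal subgroup of $B$. For $a$ and
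$x$ close to $1$, the logarithm of $\ve(a,x)=a^x(a\tl x)^{-1}$ lies in
$J$. Thus $\ve(A_m,B_n)\sub B'$ for large $m$ and $n$, and the pair is
imperfect.

\emph{Case $D_B=\{1\}$.} Now $(T_A,B)$ is a normal subpair, so
$a\tl x\in T_Aa$ whenever $a\tl x$ is defined. By \ref{con}\,(d),
Section \ref{sectors} applies to $(T_A,B)$. After shrinking, there is a
proper, closed, $\beta$-stable normal subgroup $B'$ of $B$ which
contains $\ve(T_A\cap A_0,B_0)$. We may assume that $B/B'$ is a simple
contraction group, and hence elementary abelian. Let $Q\sub B'$ be the
closed subgroup generated by the commutators and $p$-th powers in $B_0$
and by the sets $\ve(T_A\cap A_{-k},B_k)$ for $k\geq0$. Then
$\beta(Q)\sub Q$. Put $W:=B_0/Q$ and $D_n:=D_A\cap A_n$.

Let $d\in D_0$. For $x\in B_0$, we have $d\tl x=td$ with
$t\in T_A\cap A_0$. By (\ref{coc}), the map $B_0\to W$,
$x\mapsto(d\tr x)Q$ is therefore a homomorphism. As $d$ commutes with
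$T_A$, it takes each generator $\ve(t,x)$ of $Q$ to $\ve(t,d\tr x)Q=Q$.
So $D_0$ acts linearly on $W$. Let $W_m$ be the image of $B_m$ in $W$,
and put
\[
\tau(n):=\sup\{m\geq0\colon I(D_n)W\sub W_m\}\geq\varphi(n).
\]
This function is non-decreasing. Suppose that it takes only finite
values. Applying $\beta^m$, we obtain
$I(D_n)W_m\sub W_{m+\tau(n+m)}$. There is $s\geq1$ such that each
element of $D_{n+s}$ is the $p$-th power of an element of $D_n$, for
all $n$. Since $d^p-1=(d-1)^p$ on $W$, we get
\[
\tau(n+s)\geq\tau(n)+\tau(n+\tau(n)).
\]
This is false as soon as $\tau(n)\geq s$. Hence $\tau(r)=\infty$ for
some $r$. Then $\ve(D_r,B_0)\sub Q$, and so
$\ve(A_r,B_0)\sub Q\sub B'$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{key}.}
We may assume that \ref{ops}\,(c) applies. Let $S$ be a simple
contraction group which is a quotient of $(B,\beta)$.

\emph{Case $S$ abelian.} Then $S$ is locally pro-$p$ for some $p$. Put
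$A':=O^p(A_0)^\infty$ and $B':=O^p(B_0)^\infty$. By \ref{con}\,(b),
there is $s\geq0$ such that $A'\cap A_s\sub O^p(A_0)$ and
$B'\cap B_s\sub O^p(B_0)$. Lemma \ref{wie}\,(b), applied to the finite
quotients of $V_{0,0}$, gives $O^p(V_{0,0})=O^p(B_0)O^p(A_0)$. This
group meets $V_{s,s}$ in $(B'\cap B_s)(A'\cap A_s)$. So $(A',B')$ is a
normal subpair, after shrinking. The groups $A/A'$ and $B/B'$ are
locally pro-$p$, and $B/B'$ maps onto $S$. By Lemma \ref{prop}, the
quotient pair is imperfect.

\emph{Case $S=F^{(-\N)}\times F^{\N_0}$ with $F$ non-abelian.} Let
$\theta\colon B\to F$ be the coordinate at $0$. It suffices to find $r$
such that $\theta(\ve(A_m,B_n))=\{1\}$ whenever $m+n\geq r$; then
$\ve(A_r,B_0)$ lies in the kernel of $B\to S$. Choose $s\geq1$ such
that $\theta(B_s)=\{1\}$, $\theta(B_{-s})=F$ and $B_s^x\sub B_1$ for
all $x\in B_0$. Choose $r$ with $\varphi(r)\geq3s$. By (\ref{gain}),
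the assertion holds for $n\geq-2s$.

Let $n<-2s$ and $m+n\geq r$, and assume the assertion for $n+1$. Then
$\theta(ba):=\theta(b)$ defines a homomorphism $V_{m,n+1}\to F$. For
$x\in B_n$, the group $W:=V_{m,n+1}\cap xV_{m,n+1}x^{-1}$ contains
$A_m$ and $B_{n+s}$. Consider the homomorphism
\[
W\to F\times F,\qquad
w\mapsto\bigl(\theta(w),\,\theta(x)\theta(w^x)\theta(x)^{-1}\bigr).
\]
It maps $W\cap B_n$ onto the diagonal. By \ref{ops}\,(c), the diagonal
is subnormal in the image of $W$. Being self-normalizing, it is the
whole image. Hence $\theta(\ve(a,x))=\theta(a^x)=1$ for all
$a\in A_m$.\Punkt

\noindent{\bf Proof of Theorem E.}
Let $(A,B)$ be a pair with $B\neq\{1\}$. With $B'$ and $r$ as provided
by Proposition \ref{key}, the map $ba\mapsto bB'$ is a homomorphism
$V_{r,0}\to B/B'$. So $(A,B')$ is a normal subpair, after replacing
$A_0$ by $A_r$. By induction on the composition length of $B$, the
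group $A_r$ is subnormal in $V_{r,0}$ for large $r$, and $V_{r,0}$ is
tame.

Apply this, and its mirror image, to the pair from \ref{fromG}. For
large $r$, the group $V:=V_{r,r}$ is tame, and its subgroups $V_-=A_r$
and $V_+=B_r$ are subnormal.

Next, a Sylow $p$-subgroup $S$ of $A_0$ is nilpotent. Indeed, there is
$g\in A_0$ with $g\alpha(S)g^{-1}\sub S$. The product
$h:=g\alpha(g)\alpha^2(g)\cdots$ converges in $A_0$, and
$h=g\alpha(h)$. Hence $\alpha(S^h)\sub S^h$. So $(S^h)^\infty$ is a
locally pro-$p$ contraction group, which is nilpotent by
\ref{con}\,(d). The same applies to $B_0$.

Let $P$ be a Sylow $p$-subgroup of $V$. In a finite group, a Sylow
subgroup meets each subnormal subgroup in a Sylow subgroup of the
latter. Comparing orders in the finite quotients of $V$ and using
compactness, we obtain $P=(P\cap B_r)(P\cap A_r)$. Both factors are
nilpotent and subnormal in $P$. By Lemma \ref{wie}\,(a), $P$ is
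nilpotent.\Punkt

\section{Proof of Theorem D}
The \emph{scale} $s(h)$ of $h\in\Aut(G)$ is the minimum of
$[h(V):h(V)\cap V]$ over all compact open subgroups $V$. A group of
automorphisms is \emph{flat} if a single $V$ attains the minimum for
all of its elements.

\begin{numba}\label{flat}
We use the following results.
\begin{itemize}
\item[(a)] Every polycyclic subgroup of $\Aut(G)$ has a flat subgroup
of finite index \cite[Theorem 4.13]{SW}.
\item[(b)] Let $H$ be a finitely generated flat group, let $V$ attain
all the minima, and put $V_0:=\bigcap_{h\in H}h(V)$. Then there are
closed subgroups $V_1,\ldots,V_q$ of $V$ containing $V_0$, non-zero
homomorphisms $\rho_j\colon H\to\Z$ and integers $t_j>1$ such that
$V=V_0V_1\cdots V_q$, such that $h(V_j)\supseteq V_j$ whenever
$\rho_j(h)\geq0$, and such that
\[
s(h)=\prod_{j\colon\rho_j(h)>0}t_j^{\rho_j(h)}\qquad\mbox{for $h\in H$}
\]
\cite[Theorems 6.8, 6.12 and 6.14]{Wi}.
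\item[(c)] If a polycyclic-by-finite group $H$ acts expansively on a
profinite group $R$, then $R$ is isomorphic to a closed shift-invariant
subgroup of $F^H$ for some finite group $F$. The closed $H$-stable
subgroups of $R$ satisfy the descending chain condition (\cite{KS},
\cite[Theorem 4.2]{Sc}).
\end{itemize}
\end{numba}

To prove Theorem D, we may assume that $H$ is a flat subgroup of
$\Aut(G)$, since expansiveness passes to subgroups of finite index. We
use the notation of \ref{flat}\,(b). If $q=0$, take $N:=V$ and
$\alpha:=1$. Otherwise, put
\[
H_j:=\ker\rho_j\quad\mbox{and}\quad
\tilde V_j:=\bigcup_{h\in H}h(V_j).
\]
The groups $h(V_j)$ are $H_j$-stable and totally ordered by inclusion,
with intersection $V_0$. Each is open in the larger ones. Choose
$\alpha\in H$ such that $\rho_j(\alpha)\neq0$ for all $j$.

\begin{la}\label{generic}
We have $\bigcap_{n\in\Z}\alpha^n(V)=V_0$.
\end{la}
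\begin{proof}
Let $h\in H$, and put $U:=\alpha^n(V)$, $U':=h(V)$ and
$U'':=\alpha^{-n}(V)$. For large $n$, the formula for the scale gives
\begin{align*}
[U:U\cap U'\cap U'']&\leq[U:U\cap U']\,[U':U'\cap U'']\\
&=s(h^{-1}\alpha^n)\,s(\alpha^nh)=s(\alpha^{2n})=[U:U\cap U''].
\end{align*}
Hence $U\cap U''\sub h(V)$.
\end{proof}

For a closed $H$-stable subgroup $R\sub V_0$, let $\Phi_j(R)$ be the
intersection of the $H_j$-stable open subgroups of $R$. It is closed
and $H$-stable, and $\Phi_j$ preserves inclusions.

\begin{la}\label{Phi}
\begin{itemize}
\item[\rm(a)] If an $H_j$-stable compact subgroup of $G$ normalizes
$R$, then it normalizes $\Phi_j(R)$.
\item[\rm(b)] $\alpha$ induces an expansive automorphism of
$R/\Phi_j(R)$.
\item[\rm(c)] If $\tilde V_i$ normalizes $R$, then it normalizes
$\Phi_j(R)$, for all $i$ and $j$.
\item[\rm(d)] $\Phi_i(V_0)$ is contained in the core $K_i$ of $V_0$ in
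$\tilde V_i$.
\end{itemize}
\end{la}
\begin{proof}
(a) If $O\sub R$ is open and $H_j$-stable, then so is the intersection
of the conjugates of $O$ under the given compact group.

(b) By \ref{flat}\,(c), there is an $H_j$-stable open subgroup $O$ of
$R$ for which $\bigcap_{h\in H}h(O)$ is minimal. This intersection then
equals $\Phi_j(R)$. As $\langle\alpha\rangle H_j$ has finite index in
$H$, some finite intersection $O'$ of groups $h(O)$ satisfies
$\bigcap_{n\in\Z}\alpha^n(O')=\Phi_j(R)$.

(c) If $\rho_i(H_j)=\{0\}$, then each $h(V_i)$ is $H_j$-stable, and (a)
applies. Assume that $\rho_i(H_j)\neq\{0\}$. By the proof of (a),
$\Phi_j(R)$ is the intersection of those $H_j$-stable open subgroups
$O\sub R$ which are normalized by $V_0$. The normalizer of such an $O$
in $V_i$ is open and contains $V_0$. By compactness, it contains some
$h(V_i)$. The normalizer of $O$ in $G$ is $H_j$-stable, and the
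$H_j$-translates of $h(V_i)$ cover $\tilde V_i$. So $\tilde V_i$
normalizes $O$.

(d) If $h'(V_i)\sub h(V_i)$, then the core of $h'(V_i)$ in $h(V_i)$ is
an $H_i$-stable open subgroup of $h(V_i)$. It therefore contains
$\Phi_i(V_0)$. Intersect over $h'$, and then over $h$.
\end{proof}

Let $\Phi:=\Phi_q\circ\cdots\circ\Phi_1$. By \ref{flat}\,(c), the
decreasing sequence $\Phi^n(V_0)$ becomes constant. Let $N$ be its
final value. For each $i$, we have
$\Phi(V_0)\sub\Phi_i(V_0)\sub K_i\sub V_0$ by Lemma \ref{Phi}\,(d).
Hence
\[
\Phi^{n+1}(V_0)\sub\Phi^n(K_i)\sub\Phi^n(V_0),
\]
and so $N=\Phi^n(K_i)$ for large $n$. By Lemma \ref{Phi}\,(c), each
$\tilde V_i$ normalizes $N$. Thus $V\sub N_G(N)$, and $N_G(N)$ is
open.

By Lemma \ref{Phi}\,(b), the group $V_0/N$ has a finite series of
closed $\alpha$-stable subgroups on whose factors $\alpha$ is
expansive. So $\alpha$ is expansive on $V_0/N$ \cite[Theorem A]{GR}.
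Choose an open subgroup $U$ with $N\sub U\sub V$ and
$\bigcap_n\alpha^n(U\cap V_0)=N$. By Lemma \ref{generic}, we have
$\bigcap_n\alpha^n(U)\sub V_0$, so this intersection equals $N$. Hence
$\alpha$ is expansive on $N_G(N)/N$.\Punkt

\section{Proofs of Theorems A and B}
\begin{numba}\label{elem}
Let $G$ be second countable, totally disconnected and locally compact.
We need two facts.
\begin{itemize}
\item[(a)] $G$ has an elementary closed normal subgroup $R$ such that
$G/R$ has no non-trivial element with open centralizer, and no
non-trivial compact abelian subgroup with open normalizer. One can take
for $R$ the $[A]$-regular radical of \cite{CRW}, which is elementary by
\cite[\S9]{We}.
\item[(b)] Closed subgroups of elementary groups are elementary. A
non-discrete, compactly generated, topologically simple, totally
disconnected, locally compact group is second countable and not
elementary \cite{We}.
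\end{itemize}
\end{numba}

\noindent{\bf Proof of Theorem A.}
Take $N$ as in Theorem D. By \ref{flat}\,(c) and Lemma
\ref{tame}\,(a), it is tame and has nilpotent Sylow subgroups. By
Theorem E, the group $N_G(N)/N$ has a compact open subgroup $V/N$ with
the same two properties. Then $V$ is a tame compact open subgroup of
$G$. Every other compact open subgroup is commensurate with $V$, and
hence is tame as well.

Let $G$ be second countable, and take $R$ as in \ref{elem}\,(a). Write
$\bar V$ and $\bar N$ for the images of $V$ and $N$ in $G/R$. Then
$\bar V$ has no non-trivial closed normal subgroup which is abelian or
finite. By Lemma \ref{tame}\,(b), we have $\bar N=\{1\}$. So $\bar V$
is a quotient of $V/N$, and the same lemma gives $\bar V=\{1\}$. Thus
$G/R$ is discrete, and $G$ is elementary.\Punkt

\noindent{\bf Proof of Theorem B.}
Let $U\sub G$ be a compact open subgroup. Then $\bigcap_{h\in H}h(U)$
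is compact and $H$-stable. If it were finite, it would become trivial
for a smaller $U$, and $H$ would act expansively. This contradicts
Theorem A and \ref{elem}\,(b).\Punkt

\section{Example: affine groups over local fields}
\begin{la}\label{aff}
Let $\K$ be a non-archimedean local field. Suppose that a subgroup
$\Gamma\sub\PGL_2(\K)$ contains the elements
\[
d=\begin{bmatrix}a&0\\0&1\end{bmatrix}\quad\mbox{and}\quad
u=\begin{bmatrix}1&b\\0&1\end{bmatrix},\quad
\mbox{where $|a|\neq1$ and $b\neq0$.}
\]
Then $\Gamma$ acts expansively on $\PGL_2(\K)$ by conjugation.
\end{la}
\begin{proof}
An element whose conjugates under $\langle d\rangle$ form a relatively
compact set lies in the diagonal torus $T$. So a compact subgroup
normalized by $\Gamma$ lies in $T\cap uTu^{-1}=\{1\}$.
\end{proof}

\noindent{\bf Proof of Theorem C.}
If $H$ is polycyclic, apply Theorem A. Assume that it is not. As
polycyclic groups are finitely presented, $H$ has a non-polycyclic
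quotient all of whose proper quotients are polycyclic. A finitely
generated soluble group of this kind is metabelian-by-finite
(\cite{Gr}; see also \cite{RW}). Hence some subgroup $H_1$ of finite
index in $H$ has a finitely generated metabelian quotient $\Gamma$
which is not polycyclic. We map $\Gamma$ to an affine group by a
standard specialization argument.

Put $M:=[\Gamma,\Gamma]$ and $Q:=\Gamma/M$. Then $M$ is finitely
generated as a $\Z[Q]$-module, but not as a group. So there is a prime
ideal $\mathfrak p\supseteq\Ann(M)$ such that the domain
$R:=\Z[Q]/\mathfrak p$ is not finitely generated as an additive group.
Hence there is $g_0\in\Gamma$ whose image $q\in R$ is not integral over
the prime ring. If $k$ is the prime field, then $k(q)$ embeds in a
non-archimedean local field in such a way that $|q|>1$. By the
Nullstellensatz, this embedding extends to a homomorphism from the
finitely generated algebra $k(q)[R]$ to a finite extension $\K$ of the
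local field. We obtain a character $\chi\colon\Gamma\to\K^\times$ with
$|\chi(g_0)|>1$.

The kernel of $\Z[Q]\to\K$ lies in the support of $M$. So there is a
non-zero $\Z[Q]$-linear map $\mu\colon M\to\K$. The function
$\kappa(g):=\mu(gg_0g^{-1}g_0^{-1})$ satisfies
$\kappa(gh)=\kappa(g)+\chi(g)\kappa(h)$. Therefore
\[
g\mapsto\begin{bmatrix}\chi(g)&\kappa(g)\\0&1\end{bmatrix}
\]
is a homomorphism $\Gamma\to\PGL_2(\K)$. We have $\kappa(g_0)=0$. For
$m\in M$, we have $\chi(m)=1$ and $\kappa(m)=(1-\chi(g_0))\mu(m)$. By
Lemma \ref{aff}, the resulting action of $H_1$ on $\PGL_2(\K)$ is
expansive.

Let $G$ be the group of $H_1$-equivariant maps $H\to\PGL_2(\K)$, on
which $H$ acts by right translation of the argument. It is a finite
direct power of $\PGL_2(\K)$. If $U\sub\PGL_2(\K)$ is a compact open
subgroup, then the $H$-translates of $\{f\in G\colon f(1)\in U\}$ have
trivial intersection. So $H$ acts expansively on $G$. But $G$ has a
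closed subgroup isomorphic to $\PSL_2(\K)$, and hence is not
elementary, by \ref{elem}\,(b).\Punkt

\end{document}
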